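\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sm}{\mathsf m}
\newcommand{\se}{\mathsf e}
\newcommand{\dep}{\mathfrak r}

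\begin{document}

\title[Propagation of chaos beyond shocks]{Propagation of chaos beyond shocks for density dependent SDEs driven by supercritical $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove propagation of chaos for one-dimensional density dependent SDEs driven by an $\alpha$-stable process with $\alpha\in(0,1)$. In this range the drift dominates the noise, the nonlinear Fokker--Planck equation forms shocks, and its weak solutions need not be unique. For a convex or concave flux, we show that a particle system with a symmetric short-range interaction converges to the entropy solution for all times. For Lipschitz initial data, each particle converges pathwise to a strong solution of the SDE. No viscosity and no upwinding are added. The results cover the whole moderate regime and also its endpoint, where the drift is replaced by a Poisson average. The main step is a local entropy inequality, obtained by coupling the particles inside a cone with a system in contact with a reservoir. In every dimension, and for $\alpha\le1$, we also prove convergence as long as the limit is a positive classical solution.
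\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Kac \cite{Kac} and McKean \cite{McK} proposed to derive nonlinear PDEs, together with the nonlinear Markov processes attached to them, from large systems of particles. One of McKean's examples was the Burgers equation, in which the velocity of a particle is determined by the density at its own position.

We study the density dependent SDE (dDSDE)
\begin{equation}\label{dDSDE}
\dif X_t=b(\rho_t(X_t))\,\dif t+\dif L_t
\end{equation}
on the torus $\T^d=\R^d/\mathbb Z^d$. Here $\rho_t$ is the density of $X_t$, and $L$ is the rotationally invariant $\alpha$-stable process. Its generator $\cL=\Delta^{\alpha/2}$ acts on periodic functions by
\[
\cL g(x)=\mathrm{p.v.}\int_{\T^d}K(x-y)(g(y)-g(x))\,\dif y,\qquad K(z)=\sum_{n\in\mathbb Z^d}|z+n|^{-d-\alpha}.
\]
The density is a weak solution of
\begin{equation}\label{FPE0}
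\partial_t\rho=\cL\rho-\operatorname{div}(b(\rho)\rho).
\end{equation}

For $\alpha\in(1,2]$, Song, Hao and Ye \cite{SHY} approximate such equations on $\R^d$ by particles with interaction range $N^{-\theta}$, $\theta<1/(2d)$. Their proof rests on the integrability at $t=0$ of the gradient bound $t^{-1/\alpha}$ for the stable semigroup. For $\alpha<1$ this integrability fails, and the equation itself behaves differently. Smooth solutions blow up and shocks appear \cite{ADV,KNS}, and bounded weak solutions need not be unique \cite{AA}. Uniqueness is restored by the entropy condition of Alibaud \cite{Ali}. The question is whether the particles select this solution.

We answer it for the system
\begin{equation}\label{MIP}
\dif X^{N,i}_t=\big(\phi_N*b(\phi_N*\mu^N_t)\big)(X^{N,i}_t)\,\dif t+\dif L^i_t,\qquad
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^{N,i}_t},
\end{equation}
where the $L^i$ are independent copies of $L$, and
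\[
\phi_N(x)=N^{\theta d}\phi(N^\theta x),\qquad \phi=\one_{[-1/2,1/2]^d}.
\]
The drift in \eqref{MIP} is Lipschitz for each $N$, so there is a unique strong solution.

\subsection{Main results}
Our standing assumption is the following.

\smallskip\noindent
{\bf (H)} The function $b:\R_+\to\R^d$ is smooth and $|b'(u)|\le C_0(1+u)^{-1-\gamma}$ for some $C_0,\gamma>0$. The exponent $\theta$ lies in $(0,1/d]$. The initial positions $X^{N,i}_0=X^i_0$ are i.i.d., independent of the noises, with a bounded density $\rho_0$.
\smallskip

Let $\mathcal N_u$ be a Poisson variable with mean $u$. The effective drift and flux are
\[
\bar b(u)=\begin{cases}b(u),&\theta<1/d,\\ \E\,b(1+\mathcal N_u),&\theta=1/d,\end{cases}
\qquad\qquad A(u)=u\bar b(u).
\]
The limit equation is
\begin{equation}\label{FPE}
\partial_t\rho+\operatorname{div}A(\rho)=\cL\rho,\qquad \rho|_{t=0}=\rho_0,
\end{equation}
which is \eqref{FPE0} throughout the moderate regime $\theta<1/d$. To go beyond shocks we assume in addition:

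\smallskip\noindent
{\bf (C)} $d=1$, $\alpha\in(0,1)$, and $u\mapsto ub(u)$ is convex or concave.
\smallskip

The first theorem concerns the empirical measure and the second the individual particles.

\begin{theorem}\label{T1}
Assume {\rm(H)} and {\rm(C)}, and let $\rho$ be the entropy solution of \eqref{FPE}. For every $\theta\in(0,1]$ and every $T>0$,
\[
\lim_{N\to\infty}\E\sup_{t\le T}\mathcal W_1(\mu^N_t,\rho_t)=0.
\]
If $\theta<1$, then also
\[
\lim_{N\to\infty}\E\int_0^T\|\phi_N*\mu^N_t-\rho_t\|_1\,\dif t=0.
\]
\end{theorem}

\begin{theorem}\label{T2}
Under the same assumptions, the following hold for all $\theta\in(0,1]$ and $T>0$.
\begin{enumerate}
\item For every $j\ge1$,
\[
\lim_{N\to\infty}\int_0^T\big\|\mathrm{Law}(X^{N,1}_t,\dots,X^{N,j}_t)-\rho_t^{\otimes j}\big\|_{\rm var}\,\dif t=0.
\]
\item Let $\rho_0$ be Lipschitz. The dDSDE
\[
\dif X_t=\bar b(\rho_t(X_t))\,\dif t+\dif L^1_t,\qquad X_0=X^1_0,
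\]
has a strong solution whose marginal densities form the entropy solution of \eqref{FPE}. It is pathwise unique among solutions with this property. With the paths lifted to $\R$, for every $m\ge1$,
\[
\lim_{N\to\infty}\Big\|\sup_{t\le T}|X^{N,1}_t-X_t|\Big\|_{L^m(\Omega)}=0.
\]
\end{enumerate}
\end{theorem}

Before the first singularity, (C) is not needed. The next statement is a short consequence of our preliminary estimates and of Yau's method.

\begin{proposition}\label{T3}
Assume {\rm(H)}, with $d\ge1$ and $\alpha\in(0,1]$. If \eqref{FPE} has a positive solution $\rho\in C^{1,2}([0,T]\times\T^d)$, then
\[
\lim_{N\to\infty}\sup_{t\le T}\frac1NH\big(\mathrm{Law}(X^{N,1}_t,\dots,X^{N,N}_t)\,\big|\,\rho_t^{\otimes N}\big)=0.
\]
\end{proposition}

\begin{remark}
i) At the critical index $\alpha=1$, smooth solutions are global \cite{Sil,AB}. For smooth positive data Proposition \ref{T3} then applies for all $T$, in every dimension.

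ii) At $\theta=1/d$ each particle has a bounded mean number of neighbours, and $\bar b\ne b$ in general. So $\theta<1/d$ is the natural range for convergence to \eqref{dDSDE}.

iii) The system in \cite{SHY} has the drift $b(\phi_N*\mu^N_t)$ with a smooth $\phi$. The second convolution in \eqref{MIP} and the choice of $\phi$ make the $N$-particle drift divergence free, and the proof depends on this. We do not treat the singly mollified system. We also obtain no rate of convergence, and no result after shocks when $d\ge2$ or when the flux has an inflection point.
\end{remark}

\begin{example}
Consider the fractional Burgers equation
\[
\partial_t\rho+c\,\partial_x(\rho^2)=\Delta^{\alpha/2}\rho,\qquad c>0,\quad \alpha\in(0,1).
\]
For suitable $c$ and smooth $\rho_0$ its solution loses regularity in finite time \cite{KNS}. Fix $R>\|\rho_0\|_\infty$, and choose $b$ so that $ub(u)$ is smooth, convex, equal to $cu^2$ on $[0,R]$ and affine for large $u$. Then (H) and (C) hold. For every $\theta<1$ the particles converge to the entropy solution of the Burgers equation for all times. Wherever $\phi_N*\mu^N_t$ stays below $R$, their drift is $c\,(\phi_N*\phi_N)*\mu^N_t$, the usual pair interaction with a triangular kernel. The same truncation applies to any smooth convex flux vanishing at $0$.
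\end{example}

\subsection{Related works and our contribution}
For Brownian noise, the viscous Burgers equation was derived from particles in \cite{CP}. Moderate interaction was introduced by Oelschl\"ager \cite{Oel}; see also \cite{JM} and the recent work \cite{BM}. The limiting SDEs are the subject of \cite{BR}. Double mollification is familiar from particle approximations of the porous medium equation \cite{FP}.

For stable noise with $\alpha>1$, well-posedness of the dDSDE is proved in \cite{WH}, and moderately interacting particles are studied in \cite{OS,HJMRZ,SHY}. For $\alpha<1$, propagation of chaos is known for a fixed H\"older kernel \cite{HRW}, which excludes density dependence. The closest earlier result is due to Jourdain and Roux \cite{JR}, following \cite{JMW}. They approximate entropy solutions of fractional conservation laws, including the case $\alpha<1$. Their particles carry the signed measure $\partial_x\rho$ and interact through its distribution function, so they do not approximate \eqref{dDSDE}.

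Without noise, the corresponding deterministic limit fails for even kernels. Colombo, Crippa and Spinolo \cite{CCS} observe that the nonlocal Burgers equation conserves $\int\rho\log\rho$, while the entropy solution dissipates it at shocks. This rules out strong convergence in $L^p$ for $p>1$. Convergence can be restored by a Laplacian \cite{CCS} or by one-sided kernels \cite{KP}. Theorem \ref{T1} shows that, for the particles, a noise of arbitrarily small order $\alpha>0$ is enough, although it does not prevent shocks.

The problem is also related to hyperbolic hydrodynamic limits. There, Yau's method \cite{Yau} stops at the first shock. The classical ways past it are attractiveness \cite{Rez}, and compensated compactness with an accelerated symmetric dynamics \cite{FT}; see also \cite[Section 6.3]{Set}. The system \eqref{MIP} has no comparison principle. At the scale of the interaction its noise is much slower than its drift. The long jumps give compactness, but compactness only produces weak solutions. Our contribution is the selection of the entropy solution. To our knowledge, Theorems \ref{T1} and \ref{T2} are the first propagation of chaos results for a dDSDE with supercritical stable noise that hold after shocks have formed.

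\subsection{Proof outline for main results}
Write $\eps=N^{-\theta}$. Since the drift preserves Lebesgue measure, the entropy production of the $N$-particle law is of order $N$. In the manner of Guo, Papanicolaou and Varadhan \cite{GPV}, this shows that every limit point $\varrho$ of $\mu^N$ is a weak solution of \eqref{FPE}, possibly random.

The main step is to localize the decay of entropy. The idea of reading a macroscopic entropy inequality from the entropy of local marginals appears for the exclusion process in \cite{Var}. Here a direct differentiation fails: the entropy flux through the end of an interval involves a full derivative of the $N$-particle density, and we control only $\alpha/2$ derivatives of its square root.

We therefore take time steps of length $\tau\approx\eps\log^2N$. At each step we replace the particles outside the interval by a Poisson reservoir. A bound of Lieb--Robinson type \cite{LR,MPPT} shows that the drift carries this change only a distance $O(\tau)$. Jumps would carry it everywhere, so we force the large jumps of the two systems to land at the same points, and pay for this in relative entropy. Up to logarithms, the boundary layer costs $N\tau\eps^{-\alpha}$ per unit time. This is $o(N)$ because $\alpha<1$.

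We obtain a local inequality for the single entropy $u\log u$. For inviscid equations with convex flux, one entropy is known to suffice \cite{Pan,DOW,KV}. We prove a version for random, possibly unbounded solutions of \eqref{FPE}. From De Lellis, Otto and Westdickenberg \cite{DOW} we take the idea of testing the entropy inequality with a function of the primitive of $\varrho$. The nonlocal error terms are controlled by the fractional Hardy inequality. Theorem \ref{T2} then follows from Theorem \ref{T1} and a one-sided Lipschitz bound on $\rho$.

\medskip\noindent{\bf Structure of the paper}\smallskip

Section \ref{S2} collects the facts on entropy solutions, the drift and local equilibrium. Section \ref{S3} proves Theorem \ref{T1}. Section \ref{S4} proves Theorem \ref{T2} and Proposition \ref{T3}.

\medskip\noindent{\bf Notations}\smallskip

We put $\eps=N^{-\theta}$, $M=N\eps^d\ge1$ and $w[\mu]=\phi_N*b(\phi_N*\mu)$, and take $N$ large. Constants $C,c$ do not depend on $N$, and $o(1)$ refers to $N\to\infty$ unless stated otherwise. A configuration with any finite number of points is identified with $\mu=N^{-1}\sum_i\delta_{x_i}$. A density is identified with its measure. We write $\mathcal W_1$ for the Wasserstein distance and $H(\cdot|\cdot)$ for relative entropy. The \emph{entropy inequality} is $\E_{\mathbf P}Z\le H(\mathbf P|\mathbf Q)+\log\E_{\mathbf Q}e^Z$. In double integrals $K$ stands for $K(x-y)$. For an interval $I$, we denote by $I^u$ the interval left after removing a piece of length $u$ from each end.

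\section{Preliminaries}\label{S2}

\subsection{Entropy solutions}
By (H), $b$ is bounded and $A_0(u)=ub(u)$ is Lipschitz. For $\theta=1/d$ we have $A(u)=\E A_0(\mathcal N_u)$, and the derivatives of $A$ are expectations of finite differences of $A_0$. So in all cases $A$ and $\bar b$ are smooth and Lipschitz, and $A$ is convex if $A_0$ is. Under (C), the reflection $x\mapsto-x$ allows us to assume that \emph{$A$ is convex}. Then $\bar b$ is nondecreasing.

Assume (C). For $\nu>0$ let $\rho^\nu$ solve \eqref{FPE} with $\nu\partial_x^2\rho$ added on the right. It is smooth for $t>0$ and takes values in $[0,\|\rho_0\|_\infty]$. As $\nu\to0$ it converges in $C([0,T];L^1)$ to the unique entropy solution $\rho$; see \cite{Ali,CJ}. This is the only description of $\rho$ that we use. The maximum principle for $\partial_x\rho^\nu$ and the convexity of $A$ give
\begin{equation}\label{OSL}
\partial_x\rho_t\le\|\rho_0'\|_\infty\qquad\text{if $\rho_0$ is Lipschitz.}
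\end{equation}

For $u\ge0$ and $k>0$ define
\begin{gather*}
\eta(u)=u\log u-u,\qquad B(u)=\int_0^u\bar b(s)\,\dif s,\qquad q(u)=A(u)\log u-B(u),\\
h(u|k)=\eta(u)-u\log k+k=\int_k^u\log\frac sk\,\dif s,\\
Q(u|k)=q(u)-A(u)\log k+B(k)=\int_k^uA'(s)\log\frac sk\,\dif s.
\end{gather*}
The function $h$ is nonnegative, jointly convex and homogeneous of degree one. We have
\begin{equation}\label{Cheb}
|Q(u|k)|\le\|A'\|_\infty h(u|k),\qquad (u-k)Q(u|k)\ge(A(u)-A(k))h(u|k).
\end{equation}
The second bound is Chebyshev's integral inequality for the nondecreasing functions $A'$ and $\log$. With $P=A-B\ge0$ we have $q=\bar b\eta+P$. Hence
\begin{equation}\label{twopoint}
\begin{split}
&uq(v)+vq(u)-A(u)\eta(v)-A(v)\eta(u)\\
&\qquad=uv\,(\bar b(u)-\bar b(v))\log\frac uv+uP(v)+vP(u)\ge0.
\end{split}
\end{equation}

\subsection{The drift}
For $\mathbf x\in(\T^d)^n$ put $v_i(\mathbf x)=w[\mu](x_i)$. If $\mathsf n(y)$ is the number of particles in the closed cube of side $\eps$ centred at $y$, then
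\[
v_i(\mathbf x)=\eps^{-d}\int_{|y-x_i|_\infty\le\eps/2}b(\mathsf n(y)/M)\,\dif y.
\]
Thus $|v_i|\le\|b\|_\infty$, the field $v$ is Lipschitz, and $v_i$ depends only on the particles with $|x_j-x_i|_\infty\le\eps$.

\begin{lemma}\label{Ldrift}
The following hold with constants independent of $n$.
\begin{enumerate}
\item $\sum_i\operatorname{div}_{x_i}v_i=0$ almost everywhere.
\item If $\mathbf x$ and $\mathbf x'$ differ in one particle, then $\sum_i|v_i(\mathbf x)-v_i(\mathbf x')|\le C$.
\item If $d=1$, then $|v_i(\mathbf x)-v_i(\mathbf x')|\le C\eps^{-1}\max_j|x_j-x_j'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d=1$. For almost every $\mathbf x$ the function $\mathsf n$ has a unit upward jump at each $x_i-\eps/2$ and a unit downward jump at each $x_i+\eps/2$. At these points it takes the larger of its two values. Moreover
\[
\eps\,\partial_iv_i=b\big(\mathsf n(x_i+\eps/2)/M\big)-b\big(\mathsf n(x_i-\eps/2)/M\big).
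\]
Around the circle, $\mathsf n$ jumps from $m-1$ to $m$ as often as from $m$ to $m-1$. So the sum over $i$ vanishes. For $d>1$, apply this to each component of $v$, with the other coordinates of $y$ fixed.

(2) Removing one particle lowers $\mathsf n$ by one on a set of volume $\eps^d$. The velocities of the other particles change in total by at most
$\sup_mm\,|b((m+1)/M)-b(m/M)|\le\sup_uu|b'(u)|$. The same holds for inserting a particle.

(3) We have $|\partial_iv_i|\le2\|b\|_\infty/\eps$. Let $x_j$ be the $m$-th particle to the right of $x_i$, at distance less than $\eps$. Moving $x_j$ affects $v_i$ only through the jump of $\mathsf n$ at $x_j-\eps/2$. The lower value of $\mathsf n$ at this jump is at least $m$. So $|\partial_jv_i|\le C_0(\eps M)^{-1}(1+m/M)^{-1-\gamma}$. The left side is symmetric, and summing over $m$ gives $\sum_j|\partial_jv_i|\le C/\eps$.
\end{proof}

\subsection{Entropy production and local equilibrium}
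For a probability density $f$ on $(\T^d)^N$, not necessarily symmetric, let
\[
\cI(f)=\frac1{2N}\sum_{i=1}^N\iint K(x_i-y)\big(f(\mathbf x^{i,y})-f(\mathbf x)\big)\log\frac{f(\mathbf x^{i,y})}{f(\mathbf x)}\,\dif y\,\dif\mathbf x,
\]
where $\mathbf x^{i,y}$ is $\mathbf x$ with $x_i$ replaced by $y$.

\begin{lemma}\label{Ldiss}
If \eqref{MIP} is started at time $s$ from a bounded density $f_s$, then its densities satisfy
\begin{equation}\label{diss}
\|f_t\|_\infty\le\|f_s\|_\infty,\qquad\int_s^\infty\cI(f_t)\,\dif t\le\frac1N\int f_s\log f_s.
\end{equation}
Under {\rm(H)}, for every positive $u\in C([0,T];C^2(\T^d))$,
\begin{equation}\label{FK}
\E\exp\Big(-N\int_0^T\Big\langle\mu^N_t,\frac{\cL u_t}{u_t}\Big\rangle\dif t\Big)\le\|\rho_0\|_\infty^N.
\end{equation}
\end{lemma}

\begin{proof}
We may mollify $v$, which keeps it divergence free, and take the initial density smooth and positive. The general case follows because $\cI$ is convex and lower semicontinuous. Given the noise, the flow preserves Lebesgue measure, and $f_t$ is the expectation of $f_s$ composed with the inverse flow. This gives the first bound and the smoothness of $f_t$. The second bound follows from $\frac{\dif}{\dif t}\int f_t\log f_t=-N\cI(f_t)$.

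The left side of \eqref{FK} is $\|g_T\|_1$, where $g_0=f_0$ and
\[
\partial_tg=-v\cdot\nabla g+\sum_i\Big(\cL_{x_i}g-\frac{\cL u}{u}(x_i)\,g\Big).
\]
For a function $g$ of one variable,
\[
\int\Big(g\cL g-\frac{\cL u}ug^2\Big)=-\frac12\iint K\,u(x)u(y)\Big(\frac gu(x)-\frac gu(y)\Big)^2\le0.
\]
So $\|g_t\|_2$ is nonincreasing, and $\|g_T\|_1\le\|f_0\|_2\le\|\rho_0\|_\infty^N$.
\end{proof}

Given a partition of $\T^d$ into cubes, let $\bar f$ be obtained by averaging $f$ over each product of cubes. If $1/\ell$ is an integer, $\Pi_\ell\mu$ denotes the piecewise constant density obtained by averaging $\mu$ over the standard cubes of side $\ell$.

\begin{lemma}[Local equilibrium]\label{Lblock}
If the cubes have side at most $\ell$, then
\begin{equation}\label{LSI}
H(f|\bar f)\le CN\ell^\alpha\cI(f).
\end{equation}
Let $c_i:\T^d\to\R^d$ be constant on the standard cubes of side $\ell$, with $|c_i|\le1$. For fixed $\ell$, uniformly in $f$ and $(c_i)$,
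\begin{equation}\label{repl}
\E_f\Big|\frac1N\sum_ic_i(x_i)\cdot\big(v_i-\bar b(\Pi_\ell\mu(x_i))\big)\Big|\le C\sqrt{\ell^\alpha\cI(f)}+o(1).
\end{equation}
If $\theta<1/d$, the same bound holds for $\E_f\|\phi_N*\mu-\Pi_\ell\mu\|_1$.
\end{lemma}

\begin{proof}
Let $g\ge0$ have mean $\bar g$ on a cube $D$. Jensen's inequality gives
\[
\int_Dg\log\frac g{\bar g}\le\frac1{2|D|}\iint_{D\times D}(g(x)-g(y))\log\frac{g(x)}{g(y)}.
\]
On $D\times D$ we have $|D|^{-1}\le C\ell^\alpha K$. Tensorization of entropy \cite[Chapter 4]{BLM} on each product of cubes gives \eqref{LSI}.

Now condition on the cube containing each labelled particle. Under $\bar f$ the particles are then independent and uniform in their cubes. Let $Z$ be the average inside the absolute value in \eqref{repl}, and let $Z'$ be its conditional mean under $\bar f$. By Lemma \ref{Ldrift}(2), moving one particle within its cube changes $Z$ by at most $C/N$. So $Z-Z'$ is sub-Gaussian under $\bar f$, with variance factor $C/N$ \cite[Chapter 6]{BLM}. The entropy inequality gives
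\[
\E_f|Z-Z'|\le C\sqrt{(1+H(f|\bar f))/N}.
\]
With conditional probability $1-O(\eps/\ell)$, the point $x_i$ is farther than $\eps$ from the boundary of its cube. In that case, for each $y$ in the integral defining $v_i$, the variable $\mathsf n(y)-1$ is binomial with parameters $N\ell^d\Pi_\ell\mu(x_i)-1$ and $(\eps/\ell)^d$. Note that $\Pi_\ell\mu\le\ell^{-d}$. The law of large numbers (if $M\to\infty$) or the Poisson approximation (if $M=1$) gives $Z'=o(1)$ uniformly. This proves \eqref{repl}.

The variable $\|\phi_N*\mu-\Pi_\ell\mu\|_1$ has differences bounded by $2/N$ and conditional mean $O(M^{-1/2}+\eps/\ell)$. The same argument applies to it.
\end{proof}

For a Lipschitz function $g$, \eqref{repl} implies
\begin{equation}\label{repl2}
\E_f\Big|\langle\mu,g\cdot w[\mu]\rangle-\int g\cdot A(\Pi_\ell\mu)\Big|\le C\|g\|_{W^{1,\infty}}\big(\ell+\sqrt{\ell^\alpha\cI(f)}+o(1)\big).
\end{equation}

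\subsection{Limit points}
From now until the end of Section \ref{S3} we assume (H) and (C).

\begin{lemma}\label{Llimit}
The processes $\mu^N$ are tight in $D(\R_+;\mathcal P(\T))$. Almost surely, a limit point $\varrho$ is a weakly continuous path of densities, is a weak solution of \eqref{FPE}, and satisfies
\begin{equation}\label{apriori}
\sup_t\int\varrho_t\log\varrho_t\le C,\qquad\int_0^T\|\sqrt{\varrho_t}\|^2_{H^{\alpha/2}}\,\dif t\le C_T
\end{equation}
with deterministic constants.
\end{lemma}

\begin{proof}
For smooth $g$, the process $\langle\mu^N_t,g\rangle$ has the bounded drift $\langle\mu^N_t,g'w[\mu^N_t]+\cL g\rangle$ and a martingale part of variance $O(1/N)$. This gives tightness and continuity of the limit.

By \eqref{diss}, $\E\exp(N\langle\mu^N_t,g\rangle)\le(\|\rho_0\|_\infty\int e^g)^N$. Markov's inequality shows that almost surely $\langle\varrho_t,g\rangle-\log\int e^g\le\log\|\rho_0\|_\infty$. This holds for countably many $(t,g)$ at once, hence for all. It gives absolute continuity and the first bound in \eqref{apriori}. The weak equation follows from \eqref{diss} and \eqref{repl2}, letting $N\to\infty$ and then $\ell\to0$.

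In the same way \eqref{FK} gives $-\int_0^T\langle\varrho_t,\cL u_t/u_t\rangle\dif t\le\log\|\rho_0\|_\infty$ for all $u$, almost surely. Averaging over translates of $u$ gives the same bound for every spatial mollification $\varrho^\delta$. Take $u=(\varrho^\delta+\delta)^{1/2}$. Since $\int\cL u/u\ge0$, we obtain $-\int_0^T\!\int u\cL u\le\log\|\rho_0\|_\infty$. Fatou's lemma gives the second bound.
\end{proof}

For smooth $k>0$ let $\pi_k$ be the law of the Poisson process on $\T$ with intensity $Nk(x)\dif x$. For an interval $I$, let $N\sH_I(f)$ be the relative entropy of the configuration in $I$ under $f$ with respect to the configuration in $I$ under $\pi_k$. If $f\le C^N$, the corresponding relative density is at most $e^{C'N}$, so $0\le\sH_I(f)\le C'$.

Take a partition of $\T$ into intervals of length at most $\delta$ such that $I$ is a union of cells. Let $N\sH^{\rm cell}_I(f)$ be the relative entropy of the particle counts in the cells of $I$. By the chain rule, convexity of relative entropy and \eqref{LSI},
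\begin{equation}\label{cells}
\sH^{\rm cell}_I(f)\le\sH_I(f)\le\sH^{\rm cell}_I(f)+C\delta^\alpha\cI(f)+C\delta.
\end{equation}
The last term accounts for the variation of $\log k$ within a cell.

\begin{lemma}\label{Lent}
Suppose that $\mu$ converges in law under $f^N$ to a random density $\varrho$. If the endpoints of $I_N$ converge to those of $I$, then
\[
\liminf_N\sH_{I_N}(f^N)\ge\E\int_Ih(\varrho|k).
\]
If $\sup_N\cI(f^N)<\infty$, then $\sH_I(f^N)\to\E\int_Ih(\varrho|k)$.
\end{lemma}

\begin{proof}
For a fixed partition, the vector of counts takes polynomially many values under $f^N$. So its Shannon entropy is $O(\log N)$, and Stirling's formula gives
\begin{equation}\label{Stirling}
\sH^{\rm cell}_I(f^N)=\E\sum_{D\subset I}h\Big(\mu(D)\Big|\int_Dk\Big)+O\Big(\frac{\log N}N\Big),
\end{equation}
where the sum is over cells. For the lower bound apply this to $I^u\subset I_N$, let $N\to\infty$, refine the partition, and let $u\to0$. The upper bound follows from \eqref{cells}, \eqref{Stirling} and Jensen's inequality.
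\end{proof}

\section{Convergence of the empirical measure: Proof of Theorem \ref{T1}}\label{S3}

We first bound the entropy in a shrinking interval over one short time step. Summing over the steps gives a local entropy inequality for the limit points. We then show that this inequality identifies the limit.

\subsection{Entropy in a shrinking interval}
Fix a smooth $k>0$ and $\ell\in(0,1/2)$. Constants in this subsection may depend on them. Put
\[
\lambda=\log^2N,\quad\eps'=\eps/\lambda,\quad\Gamma=(\eps')^{-\alpha},\quad K_b=K\wedge K(\eps'),\quad K_s=K-K_b.
\]
By independent thinning, split the jumps of each $L^i$, taken modulo $1$, into \emph{big} jumps with intensity $K_b$ and \emph{small} jumps with intensity $K_s$. Small jumps have size at most $\eps'$. Also $\int K_b\le C\Gamma$, $c\le K_b\le N^C$ and $|K_b'|\le N^C$. The time step will be $\tau\in[\eps\lambda,2\eps\lambda]$. Since $\alpha<1$ and $M\ge1$,
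\begin{equation}\label{scales}
\tau\Gamma\log N\to0,\qquad N\tau\to\infty.
\end{equation}

For an interval $I$ and $x\in I$, let $\beta[\mu](x)=\int_{I^c}K_b(x-y)\mu(\dif y)$. Define
\begin{align*}
\cS_I(\mu)&=-\int_I\mu(\dif x)\int_IK\log\frac{k(y)}{k(x)}\,\dif y
+\int_I\big(\mu(\dif x)-k(x)\dif x\big)\int_{I^c}K\Big(\frac{k(y)}{k(x)}-1\Big)\dif y,\\
\cR^N_I(\mu)&=-\int_I\frac{k'}k\big(w[\mu]\,\dif\mu-A(k)\,\dif x\big)+\cS_I(\mu)+\int_Ih\big(\beta[\mu]\,\big|\,\beta[k]\big)\,\dif x.
\end{align*}
The inner integrals in $\cS_I$ are bounded because $\alpha<1$.

\begin{proposition}\label{Pstep}
There is a constant $V$, depending only on $b$, with the following property. Start \eqref{MIP} from a density $f_0\le C^N$. Let $\tau\in[\eps\lambda,2\eps\lambda]$ satisfy $\cI(f_\tau)\le N^2$. Let $J$ be an open interval with length in $[\ell/2,\ell]$, and let $I=a+J$ for $a\in\T$. Then
\begin{equation}\label{step}
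\sH_{I^{V\tau}}(f_\tau)\le\sH_I(f_0)+\E\int_0^\tau\cR^N_I(\mu^N_r)\,\dif r+\tau\,\mathrm{err}(a),
\end{equation}
where $\int_\T|\mathrm{err}(a)|\,\dif a\to0$ uniformly in $f_0$, $\tau$ and $J$.
\end{proposition}

\begin{proof}
We call the original system $X$ and construct an auxiliary system $Y$.

\smallskip\noindent\emph{Step 1. A reference process.}
Let $\mathbf Q$ be the law on $[0,\tau]$ of the following Markov process of finite configurations, started from $\pi_k$. The particles move with velocity $w[\mu^Y]$ and jump with the symmetric kernel $K_s+K_b\one_{I\times I}$. They die at rate $\mathsf d(x)$ and are born with intensity $N\beta_0(x)$, where
\[
(\mathsf d,\beta_0)=(\beta[1],\beta[k])\ \text{ on }I,\qquad(\mathsf d,\beta_0)=(N^2,N^2k)\ \text{ on }I^c.
\]
Let $\cA$ be the sum, over all particles, of the increment of $\log k$ along the path of the particle during its life. Let
\[
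W(\mu)=N\int_I\Big(\frac{\beta[k]}k-\beta[1]\Big)(\dif\mu-k\,\dif x).
\]
We claim that for every function $\Psi\ge0$ of the configuration,
\begin{equation}\label{stat}
\E_{\mathbf Q}\Big[\Psi(Y_\tau)\exp\Big(\cA-\int_0^\tau W(\mu^Y_r)\,\dif r\Big)\Big]\le\int\Psi\,\dif\pi_k.
\end{equation}

By Lemma \ref{Ldrift}(1), the motion without births and deaths preserves Lebesgue measure on each $\T^n$. So this motion, weighted by $e^{\cA}$, preserves $\pi_k$. The sum of $W$, the total birth rate and the total death rate is
\[
\mathsf c(Y)=\sum_{y\in Y}\frac{\beta_0(y)}{k(y)}+N\int\mathsf d\,k\ \ge0.
\]
By Mecke's formula for the Poisson process, the image of $\pi_k$ under the kernel $\mathcal G$ of birth and death transitions is $\mathsf c\,\pi_k$. Let $T_t$ be the semigroup of the weighted motion killed at rate $\mathsf c$. It follows that
\[
\pi_k=\pi_kT_t+\int_0^t\pi_k\mathcal G\,T_{t-s}\,\dif s.
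\]
Iterate this identity and drop the nonnegative remainder. The resulting series is the expansion of the left side of \eqref{stat} in the number of births and deaths. This proves the claim.

\smallskip\noindent\emph{Step 2. The coupling.}
We now construct $Y$ together with $X$. Some $Y$-particles will be \emph{paired} with $X$-particles.
\begin{itemize}
\item At time $0$, each $X$-particle in $I$ is paired with a $Y$-particle at the same point. On $I^c$, $Y_0$ is an independent Poisson process with intensity $Nk$.
\item Every $Y$-particle moves with velocity $w[\mu^Y]$. A paired one makes the small jumps of its partner. An unpaired one makes independent small jumps and no big jumps.
\item Suppose an $X$-particle makes a big jump to $z$. If $z\in I$, its partner jumps to $z$; if it has no partner, one is born at $z$. If $z\notin I$, its partner, if any, dies.
\item A pair is dissolved when its $Y$-member leaves $I$ or dies. On $I^c$, $Y$-particles die at rate $N^2$, and unpaired ones are born with intensity $N^3k$.
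\end{itemize}
Partners are always within $2\|b\|_\infty\tau$ of each other. Let $\mathbf P$ be the law of $Y$. The entropy inequality and \eqref{stat} give, for bounded $\Psi\ge1$,
\begin{equation}\label{DV}
\E\log\Psi(Y_\tau)\le\log\int\Psi\,\dif\pi_k+H(\mathbf P|\mathbf Q)-\E\cA+\E\int_0^\tau W(\mu^Y_r)\,\dif r.
\end{equation}

Let $\Omega_0$ be the event that, for every particle of either system, the sum $S$ of the sizes of its small jumps is at most $\eps$. For each particle, $\E e^{S/\eps'}\le e^{C\tau\Gamma}\le C$. The total number of particles ever created has all moments bounded by powers of $N$. Hence $\mathbb P(\Omega_0^c)\le N^Ce^{-\lambda}$, which is smaller than every power of $N$. All quantities estimated below are bounded by a polynomial in $N$ and in this total number. By the Cauchy--Schwarz inequality we may therefore work on $\Omega_0$.

\smallskip\noindent\emph{Step 3. The two systems agree inside a cone.}
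Call $\dep(x)=\operatorname{dist}(x,I^c)$ the \emph{depth} of $x$. Define the \emph{discrepancy} of a particle of either system to be $1$ if it is unpaired, and $1\wedge(|x-y|/\eps)$ if it belongs to a pair located at $x,y$. For $m\ge0$ let $u_m(r)$ be the largest discrepancy at time $r$ among particles of depth at least $\|b\|_\infty r+3m\eps$, or $0$ if there is none. We claim that
\begin{equation}\label{LRb}
u_0\le1,\qquad u_{m+1}(r)\le\frac C\eps\int_0^ru_m(r')\,\dif r',
\end{equation}
with $C$ depending only on $b$.

Take a particle $p$ counted in $u_{m+1}(r)$. Let $r_0\le r$ be the time of its last big jump or birth, with $r_0=0$ if there is none. At each time $r'\in[r_0,r]$ its depth is at least $\|b\|_\infty r'+(3m+2)\eps$. In particular it is in $I$ at time $r_0$, and so it has a partner at the same point at that time. While its discrepancy is less than $1$, both members stay in $I$, the pair persists, and their distance changes only through the drift.

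During this period, every particle within $2\eps$ of $p$ is counted in $u_m(r')$. If $u_m(r')<1$, all these particles are paired. The pairs containing them give two configurations, matched within distance $\eps u_m(r')$, which determine the velocities of $p$ and of its partner. By Lemma \ref{Ldrift}(3) these velocities differ by at most $Cu_m(r')$. If $u_m(r')=1$, the same bound holds because $b$ is bounded. Integrate up to time $r$, or up to the first time at which the discrepancy of $p$ reaches $1$. This proves \eqref{LRb}.

Iteration gives $u_m\le(2C\lambda)^m/m!$ on $[0,\tau]$. This is at most $e^{-\lambda}$ for $m=\lceil C'\lambda\rceil$. So we can fix $V\ge2\|b\|_\infty+1$, depending only on $b$, for which the following holds on $\Omega_0$ at all times in $[0,\tau]$:
\begin{equation}\label{cone}
\begin{gathered}
\text{every particle of either system in $I^{V\tau}$ is paired, and its position}\\
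\text{and velocity are within $Ce^{-\lambda}$ of those of its partner.}
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 4. The boundary layer and the reservoir.}
Let $N\sm_r$ be the number of particles of both systems within $2V\tau$ of $\partial I$ at time $r$. We claim that
\begin{equation}\label{layer}
\int_\T\E\,\sm_r\,\dif a\le C\tau.
\end{equation}
For the $X$-particles this is immediate, because $X$ does not depend on $a$.

Call a $Y$-particle a \emph{reservoir particle} if it starts, or is born, in $I^c$. Every other $Y$-particle is within $V\tau$ of the point where it last made a big jump, was born, or started. That point is an initial position or the endpoint of a big jump of $X$, and it is used by one $Y$-particle only. These points do not depend on $a$, and their expected number is at most $N(1+C\tau\Gamma)$. So these particles also obey \eqref{layer}.

Give each reservoir particle an exponential clock of rate $N^2$, which runs while the particle is in $I^c$ and determines its death. Let $D$ be $\|b\|_\infty$ times the length of the clock, plus the sum of the sizes of its small jumps over that length of time. The variables $D$ can be constructed independently of the birthplaces, and $\E D\le CN^{-2}$. A reservoir particle can enter $I$ only if it is born within $D$ of $\partial I$. The expected number of such particles is at most $C(N+N^3\tau)N^{-2}\le CN\tau$.

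Let $Y^\circ$ be the process in which each reservoir particle stays at its birthplace for the length of its clock. At every time, $Y^\circ$ is Poisson on $I^c$ with intensity $Nk$. A living reservoir particle which has not entered $I$ is also present in $Y^\circ$, at distance at most $V\tau$. This completes the proof of \eqref{layer}.

Now let $O=\{y:\operatorname{dist}(y,I)>V\tau\}$ and $y\in O$. The counts $\mathsf n(y)$ of $Y_r$ and $Y^\circ_r$ can differ only through particles of $Y^\circ_r$ born within $D$ of $y\pm\eps/2$. The expected number of these is $O(1/N)$. Hence $\E A_0(\mathsf n^Y(y)/M)=A(k(y))+o(1)$ uniformly. By the definition of $w$, for Lipschitz $g$,
\[
\int_Og\,w[\mu^Y_r]\,\dif\mu^Y_r=\int_Og(y)A_0(\mathsf n^Y(y)/M)\,\dif y+O\big(\sm_r+\eps\mu^Y_r(\T)\big).
\]
The counts above also give $\E\mu^Y_r(\T)\le C$. Since $(k'/k)A(k)=B(k)'$ has integral zero over $\T$, we conclude that
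\begin{equation}\label{outer}
\E\int_O\frac{k'}k\,w[\mu^Y_r]\,\dif\mu^Y_r=-\int_I\frac{k'}kA(k)\,\dif x+O(\E\,\sm_r)+o(1).
\end{equation}

\smallskip\noindent\emph{Step 5. The right side of \eqref{DV}.}
Write $\approx$ for equality up to $O(\Gamma\log N\,\E\,\sm_r)+o(1)$. By \eqref{scales} and \eqref{layer}, such errors tend to zero after integration in $a$.

The law of $Y_0$ has relative entropy $N\sH_I(f_0)$ with respect to $\pi_k$. The drift, the small jumps and the rates on $I^c$ are the same under $\mathbf P$ and $\mathbf Q$. Girsanov's formula for point processes \cite{Jac} says that replacing an intensity $\beta_2$ by $\beta_1$ costs $\E\int h(\beta_1|\beta_2)$ in relative entropy. By convexity, using intensities for the joint filtration of $X$ and $Y$ gives an upper bound. Thus
\[
\frac1NH(\mathbf P|\mathbf Q)\le\sH_I(f_0)+\E\int_0^\tau(c_1+c_2)\,\dif r,
\]
where
\begin{align*}
Nc_1&=\sum_{\text{pairs }(x,y)}\int_\T h\big(K_b(z-x)\,\big|\,K_b(z-y)\big)\dif z
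+\#\{\text{unpaired $Y$-particles in }I\}\int K_b,\\
c_2&=\int_Ih(\beta'|\beta[k])\,\dif x,\qquad\beta'(x)=\frac1N\sum_{i\text{ unpaired}}K_b(x-X^{N,i}_r).
\end{align*}
The part $z\in I^c$ of the first integral bounds the cost of deaths, by Jensen's inequality.

Each pair contributes at most $\min(C\Gamma\log N,N^C|x-y|)$ to $Nc_1$. By \eqref{cone}, $\E c_1\approx0$. The set of unpaired $X$-particles and the set of $X$-particles in $I^c$ differ only in the boundary layer. So $\int_I|\beta'-\beta[\mu^N_r]|\le C\Gamma\sm_r$. For $u,u'\in[0,N^C]$ and $c\le\beta\le N^C$ we have $|h(u|\beta)-h(u'|\beta)|\le C|u-u'|\log N+N^{-1}$. Hence
\[
\E c_2\approx\E\int_Ih\big(\beta[\mu^N_r]\,\big|\,\beta[k]\big)\dif x.
\]

The compensator of $\cA/N$ has a density in time made of three parts. The small jumps contribute $O((\eps')^{1-\alpha})$ in expectation. By \eqref{cone} and \eqref{outer}, the drift contributes
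\[
\E\int_\T\frac{k'}k\,w[\mu^Y_r]\,\dif\mu^Y_r\approx\E\int_I\frac{k'}k\big(w[\mu^N_r]\,\dif\mu^N_r-A(k)\,\dif x\big).
\]
The big jumps contribute
\[
\E\frac1N\sum_{\text{pairs }(x,y)}\int_IK_b(z-x)\log\frac{k(z)}{k(y)}\,\dif z\approx\E\int_I\mu^N_r(\dif x)\int_IK(z-x)\log\frac{k(z)}{k(x)}\,\dif z.
\]
Here we used \eqref{cone} and $\int|z|K_s(z)\dif z\to0$. For the same reasons, $\E W(\mu^Y_r)/N$ is $\approx$ the expectation of the second term of $\cS_I(\mu^N_r)$. Altogether,
\begin{equation}\label{DV2}
\frac1N\E\log\Psi(Y_\tau)\le\frac1N\log\int\Psi\,\dif\pi_k+\sH_I(f_0)+\E\int_0^\tau\cR^N_I(\mu^N_r)\,\dif r+\tau\,\mathrm{err}(a).
\end{equation}

\smallskip\noindent\emph{Step 6. Return to the original system.}
Take a partition of $\T$ into $O(N^{3/\alpha})$ cells of length at most $\delta=N^{-3/\alpha}$. Choose it so that it translates with $a$ and $I^{V\tau}$ is a union of cells. Let $\Psi_0\le e^{CN}$ be the density, relative to $\pi_k$, of the law of the counts of $X_\tau$ in the cells of $I^{V\tau}$. Put $\Psi=1+\Psi_0$, so that $\int\Psi\,\dif\pi_k=2$. By \eqref{cells} and $\cI(f_\tau)\le N^2$,
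\[
N\sH_{I^{V\tau}}(f_\tau)\le\E\log\Psi(X_\tau)+C.
\]
By \eqref{cone}, $\Psi(X_\tau)=\Psi(Y_\tau)$ on $\Omega_0$ unless an $X$-particle is within $Ce^{-\lambda}$ of an endpoint of a cell. After integration in $a$, this exception has probability at most $N^Ce^{-\lambda}$. Since $0\le\log\Psi\le CN$ and $N\tau\to\infty$, \eqref{step} follows from \eqref{DV2}.
\end{proof}

\subsection{The local entropy inequality}
Fix a limit point $\varrho$ and a subsequence converging to it. Let $\cF_t=\sigma(\varrho_s:s\le t)$. For $\ell\in(0,1/2)$ put $I_a=(a,a+\ell)$ and
\[
[g](a)=\frac1\ell\int_{I_a}g,\qquad
\cJ(t,a)=\frac1\ell\int_{I_a}\dif x\int_{I_a^c}K\,(\varrho_t(y)-\varrho_t(x))\log\varrho_t(x)\,\dif y.
\]
We abbreviate $[\eta(\varrho)]$, $[q(\varrho)]$, $[A(\varrho)]$ to $[\eta]$, $[q]$, $[A]$. They are bounded by $C/\ell$, by \eqref{apriori}. We shall use repeatedly that
\begin{equation}\label{cross}
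\int_\T\one_{\{x\in I_a,\ y\notin I_a\}}\,\dif a\le|x-y|,\qquad\int_\T|z|K(z)\,\dif z<\infty.
\end{equation}

\begin{proposition}\label{Pent}
Let $G(t,a)\ge0$ be a bounded continuous adapted random function that vanishes for $t$ outside a fixed compact subset of $(0,T)$. Assume that $\partial_aG$ is bounded and $\partial_tG\in L^1(\Omega\times(0,T)\times\T)$. Then
\begin{equation}\label{LEI}
\E\int_0^T\!\!\int_\T\big([\eta]\,\partial_tG+[q]\,\partial_aG+\cJ G\big)\,\dif a\,\dif t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $s_0\ge0$, a smooth $\varphi_0\ge0$ on $\T$, and a smooth $k>0$. Let $\Phi\ge0$ be a bounded continuous function of the empirical measure at finitely many times in $[0,s_0]$, with $\E\Phi(\varrho)>0$.

\smallskip\noindent\emph{Step 1. Summing the time steps.}
Tilt the law of the particle system by $\Phi/\E\Phi$. After time $s_0$ the tilted system still solves \eqref{MIP}. Its densities satisfy $f^N_t\le C^N$ and $\int_{s_0}^\infty\cI(f^N_t)\dif t\le C$, by Lemma \ref{Ldiss}. By Fatou's lemma, for almost every $s>s_0$ the sequence $\cI(f^N_s)$ is bounded along a further subsequence. Fix such an $s$, and let $0<t-s<\ell/(8V)$.

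The set of times where $\cI(f^N_\cdot)>N^2$ has measure $O(N^{-2})$. So we can choose times $s=t_0<t_1<\dots<t_n$ outside it, with steps in $[\eps\lambda,2\eps\lambda]$ and $|t_n-t|\le2\eps\lambda$. Apply Proposition \ref{Pstep} at time $t_j$ to $I_a^{V(t_j-s)}$. Sum over $j$ and integrate against $\varphi_0(a)\dif a$. The entropies telescope, and the total error tends to zero. We claim that the limit is
\begin{equation}\label{trap}
\E\,\Phi\int\varphi_0(a)\Big(\int_{I_a^{V(t-s)}}h(\varrho_t|k)-\int_{I_a}h(\varrho_s|k)-\int_s^t\cR_{I_a^{V(r-s)}}(\varrho_r)\,\dif r\Big)\dif a\le0,
\end{equation}
where
\[
\cR_I(\varrho)=-\int_I\frac{k'}k(A(\varrho)-A(k))+\cS_I(\varrho)+\int_I\dif x\int_{I^c}K\,h(\varrho(y)|k(y))\,\dif y.
\]

The two entropy terms are handled by Lemma \ref{Lent}, since the entropies are uniformly bounded. After integration in $a$, the first term of $\cR^N$ is the current tested against a Lipschitz function, so \eqref{repl2} applies. The second term is a bounded continuous functional of $\mu$.

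In the third term, consider first the points $x$ of depth at least $\delta>0$. There $\beta[\mu](x)$ is bounded, and it is continuous at absolutely continuous measures. We can pass to the limit, and Jensen's inequality bounds the result by the last term of $\cR_I$. At a point of depth $\dep<\delta$ we have $\beta[k]\asymp(\dep+\eps')^{-\alpha}$ and $\beta[\mu]\le C(\dep+\eps')^{-1-\alpha}$. So
\[
h(\beta[\mu]|\beta[k])\le\beta[\mu]\log(C/\dep)+C\dep^{-\alpha}.
\]
With $x-a$ fixed, $\int\beta[\mu]\,\dif a=\beta[1]\le C\dep^{-\alpha}$. These points therefore contribute at most $C\int_0^\delta u^{-\alpha}\log(C/u)\dif u$, uniformly in $N$. Letting $\delta\to0$ proves \eqref{trap}.

\smallskip\noindent\emph{Step 2. Fixed intervals.}
Put $\varphi(x)=\int\varphi_0(a)\one_{I_a}(x)\dif a$. In \eqref{trap}, replacing $I_a^{V(t-s)}$ by $I_a$ costs at most $2V(t-s)\|\varphi_0\|_\infty\,\E\,\Phi\int_\T h(\varrho_t|k)$. By \eqref{apriori} and $\int(|z|\wedge u)K(z)\dif z\le Cu^{1-\alpha}$, we also have
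\[
\int_\T|\cR_{I_a^u}(\varrho_r)-\cR_{I_a}(\varrho_r)|\,\dif a\le C_ku^{1-\alpha}.
\]
Divide by $t-s$, integrate against a nonnegative test function of $s$, and let $t-s\to0$. In the sense of distributions on $(s_0,T)$ we get
\[
\frac{\dif}{\dif t}\E\,\Phi\int\varphi\,h(\varrho|k)\le\E\,\Phi\Big(\int\varphi_0(a)\cR_{I_a}(\varrho)\,\dif a+C\int_\T h(\varrho|k)\Big).
\]
Add the weak form of \eqref{FPE} tested against $\varphi\log k$. The transport terms combine to
\[
\int\varphi'\big(A(\varrho)\log k-B(k)\big)=\int\varphi'\big(q(\varrho)-Q(\varrho|k)\big).
\]
The jump terms over $I_a\times I_a$ cancel. By \eqref{Cheb} and \eqref{cross}, the term containing $Q$ and the last term of $\cR_{I_a}$ are bounded by $C\int h(\varrho|k)$. Hence
\begin{equation}\label{withk}
\begin{split}
\frac{\dif}{\dif t}\E\,\Phi\int\varphi\,\eta(\varrho)\le\E\,\Phi\Big(&\int\varphi'q(\varrho)+C\int_\T h(\varrho|k)\\
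&+\int\varphi_0(a)\int_{I_a}\dif x\int_{I_a^c}K\,j_k(x,y)\,\dif y\,\dif a\Big),
\end{split}
\end{equation}
where
\[
j_k(x,y)=(\varrho(y)-\varrho(x))\log k(x)+\Big(\frac{k(y)}{k(x)}-1\Big)(\varrho(x)-k(x)).
\]
In \eqref{withk} the constant $C$ does not depend on $k$, and no derivative of $k$ appears. By density, \eqref{withk} holds for all bounded $\cF_{s_0}$-measurable $\Phi\ge0$.

\smallskip\noindent\emph{Step 3. Choice of $k$.}
The left side of \eqref{withk} is additive in $\Phi$ and does not involve $k$. It is a measure with nonpositive singular part, since the right side is bounded. Cut $(s_0,T)$ into finitely many intervals $(s_j,s_{j+1})$. On each of them, cut $\Omega$ into finitely many events of $\cF_{s_j}$ and use a different $k$ on each event. This shows that \eqref{withk} holds when $k$ is any simple adapted process with smooth positive values.

For $\sigma\in(0,1)$ let $k^\sigma=(\varrho\vee\sigma)\wedge\sigma^{-1}$. It is an almost everywhere limit of such processes with values in $[\sigma,\sigma^{-1}]$. By \eqref{apriori}, \eqref{cross} and dominated convergence, \eqref{withk} holds for $k=k^\sigma$.

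For this choice the second term of $j_k$ is nonpositive. Indeed, $\varrho(x)>k(x)$ forces $k(x)=\sigma^{-1}\ge k(y)$, and $\varrho(x)<k(x)$ forces $k(x)=\sigma\le k(y)$. The first term of $j_k$ is at most $\eta(\varrho(y))+\varrho(x)+2$. Also $\E\iint h(\varrho|k^\sigma)\to0$ as $\sigma\to0$. Fatou's lemma gives
\begin{equation}\label{cond}
\partial_t\E(\Phi[\eta])+\partial_a\E(\Phi[q])\le\E(\Phi\cJ)\qquad\text{on }(s_0,T)\times\T.
\end{equation}
The positive part of $\cJ$ is integrable, and \eqref{cond} with $\Phi=1$ shows that $\cJ$ is integrable, locally in time.

Finally, take a nonnegative product mollifier $\chi(t,a)$ supported in $t>0$. Apply \eqref{cond} with $\Phi=G(s_0,a_0)$ to the test function $\chi(t-s_0,a-a_0)$, and integrate in $(s_0,a_0)$. This gives \eqref{LEI} for $\chi*G$, and hence for $G$.
\end{proof}

\subsection{Identification of the limit}
Let $F(t,\cdot)$ be the periodic function with
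\[
\partial_xF=\varrho_t-1,\qquad\int_\T F(t,x)\,\dif x=-\int_0^t\!\int_\T A(\varrho_s)\,\dif x\,\dif s.
\]
Then, in the sense of distributions,
\begin{equation}\label{HJ}
\partial_tF+A(1+\partial_xF)=\cL F.
\end{equation}
The entropy bound in \eqref{apriori} gives $F$ a deterministic modulus of continuity in $x$. Since $\|\partial_tF\|_1\le C$, it also has one in $(t,x)$.

For $r\in(0,1/2)$ define
\[
\omega_r(t)=\sup_{z\in\T}\int_{|y-z|\le r}\frac{1+\varrho_t(y)}{|y-z|^\alpha}\,\dif y.
\]
For $\alpha<1$, the fractional Hardy inequality \cite{Her} gives $\int u(y)^2|y-z|^{-\alpha}\dif y\le C\|u\|^2_{H^{\alpha/2}}$. So $\omega_r(t)\le C\|\sqrt{\varrho_t}\|^2_{H^{\alpha/2}}$. Bounded functions are dense in $H^{\alpha/2}$, so $\omega_r(t)\to0$ as $r\to0$ whenever this norm is finite. By \eqref{apriori}, almost surely,
\begin{equation}\label{omega}
\int_0^T\omega_r\,\dif t\le C,\qquad\lim_{r\to0}\int_0^T\omega_r\,\dif t=0.
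\end{equation}
Let $[x,y]$ denote the shorter arc between $x$ and $y$. For $g\ge0$, integration first in $x$ and then in $y$ gives
\begin{equation}\label{Hardy}
\iint_{|x-y|\le r}K\,(1+\varrho(y))\int_{[x,y]}g(z)\,\dif z\,\dif x\,\dif y\le C\omega_r\int_\T g.
\end{equation}
The same bound holds with $[\varrho]$ in place of $\varrho$, because $[\varrho]$ is an average of translates of $\varrho$.

\begin{proposition}\label{Pcomp}
Let $\psi$ be a smooth deterministic function on $[0,T]\times\T$ with $k:=1+\partial_x\psi>0$. Assume that $\psi(0,\cdot)<F(0,\cdot)$ and that
\[
\partial_t\psi+A(k)\le\cL\psi-c_0
\]
for some $c_0>0$. Then $\psi\le F$ on $[0,T]\times\T$, almost surely.
\end{proposition}

\begin{proof}
Fix $r\in(0,1/2)$ and $\Lambda\ge1$. In this proof, constants $C$ may depend on $\psi$ but not on $r,\Lambda,\ell$. Constants $C_r,c_r$ may also depend on $r$. With $k$ evaluated at the left endpoint of the averaging interval, put
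\begin{gather*}
\bar h=[\eta]-[\varrho]\log k+k,\qquad\bar Q=[q]-[A]\log k+B(k),\qquad\se=1+\varrho\log_+\varrho,\\
U=\psi-[F],\qquad G=\exp\Big(\Lambda U-\int_0^t\zeta\,\dif s\Big),\qquad\zeta=C_*\Lambda\omega_r+C_{*,r}.
\end{gather*}
The constants $C_*$ and $C_{*,r}$ will be chosen below. We have $\bar h\ge0$, $\int\bar h\le C$ and $1+[\varrho]\le C[\se]\le C(1+\bar h)$. Take $\ell$ so small that $\Lambda U$ varies by at most $1$ on intervals of length $2\ell$, and that $U\le0$ for $t$ near $0$. By \eqref{HJ},
\[
\partial_xU=k-[\varrho],\qquad\partial_tU\le[A]-A(k)+\cL U-c_0.
\]
Since $|[A]-A(k)|\le c_0/2+C\bar h$, we can fix $\kappa\in(0,1)$, depending only on $\psi$ and $c_0$, such that
\begin{equation}\label{kappa}
\kappa\,|[A]-A(k)|\le\tfrac12c_0(\bar h+\kappa).
\end{equation}

Apply Proposition \ref{Pent} to $G$ times a test function of time, and use $\partial_t[\varrho]+\partial_x[A]=\cL[\varrho]$. The terms containing derivatives of $k$ are bounded by $CG[\se]$. With \eqref{kappa} we obtain, in the sense of distributions,
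\begin{equation}\label{main}
\begin{split}
\frac{\dif}{\dif t}\E\int G(\bar h+\kappa)\le\E\Big(&-\Lambda\int GD_\ell+T_1+T_2+T_3\\
&+C\int G[\se]-\zeta\int G(\bar h+\kappa)\Big),
\end{split}
\end{equation}
where $D_\ell=([\varrho]-k)\bar Q-([A]-A(k))\bar h$ and
\[
T_1=\Lambda\int G(\bar h+\kappa)\Big(\cL U-\frac{c_0}2\Big),\qquad
T_2=-\int[\varrho]\,\cL(G\log k),\qquad T_3=\int G\cJ.
\]
We show that
\begin{equation}\label{Tj}
T_j\le(C\Lambda\omega_r+C_r)\int G[\se],\qquad j=1,2,3.
\end{equation}

\smallskip\noindent\emph{The term $T_1$.}
Split the integral defining $\cL U$ at distance $r$, and use $|\partial_xU|\le C(1+[\varrho])$. This gives
\[
\cL U\le C\omega_r+Cr^{-\alpha}(\max U-U),
\]
where the maximum is over space. Where the last term exceeds $c_0/2$, we have $G\le e^{-c_r\Lambda}\max G$. Since $\partial_xU\le\max k$, integration to the left of a maximum point gives $\max G\le C\Lambda\int G$. Both $U$ and $\int\bar h$ are bounded. Hence
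\[
T_1\le C\Lambda\omega_r\int G[\se]+C_r\Lambda^2e^{-c_r\Lambda}\int G,
\]
which implies \eqref{Tj}.

\smallskip\noindent\emph{The term $T_2$.}
Pairs with $|x-y|>r$ contribute at most $C_r\int G(1+[\varrho])$. For the other pairs, apply \eqref{Hardy} with $g=|\partial_x(G\log k)|\le C\Lambda G[\se]$.

\smallskip\noindent\emph{The term $T_3$.}
Write $\tilde g(x)=\ell^{-1}\int_{x-\ell}^xg$ for any function $g$. We have
\[
T_3=\iint K\,p(x,y)(\varrho(y)-\varrho(x))\log\varrho(x),\qquad
p(x,y)=\frac1\ell\int G(a)\one_{\{x\in I_a,\ y\notin I_a\}}\dif a.
\]
Since $p(x,y)-p(y,x)=\tilde G(x)-\tilde G(y)$,
\[
p(x,y)=\min\{p(x,y),p(y,x)\}+(\tilde G(x)-\tilde G(y))_+.
\]
The first summand is symmetric, so its contribution to $T_3$ is nonpositive. Therefore
\[
T_3\le\iint K\,(\tilde G(x)-\tilde G(y))_+\,(1+\varrho(y))\,(1+\log_+\varrho(x)).
\]
Pairs with $|x-y|>r$ contribute at most $C_r\int\tilde G\se=C_r\int G[\se]$.

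For the other pairs put $\hat\varrho=1+\widetilde{[\varrho]}$. By the choice of $\ell$, $|\partial_x\tilde G|\le C\Lambda\tilde G\hat\varrho$. On $[x,y]$ the function $\tilde G$ passes through all levels between $\tilde G(y)$ and $\tilde G(x)$. So
\[
(\tilde G(x)-\tilde G(y))_+\le C\Lambda\int_{[x,y]}\min\{\tilde G(x),\tilde G(z)\}\,\hat\varrho(z)\,\dif z.
\]
Now use
\[
\hat\varrho(z)(1+\log_+\varrho(x))\le\hat\varrho(z)(1+\log\hat\varrho(z))+\varrho(x).
\]
For the first summand, bound the minimum by $\tilde G(z)$ and apply \eqref{Hardy}. For the second, bound it by $\tilde G(x)$, and integrate in $z$ and then in $y$. The result is at most
\[
C\Lambda\omega_r\int\tilde G\,\big(\hat\varrho(1+\log\hat\varrho)+\varrho\big)\le C\Lambda\omega_r\int G[\se],
\]
by Jensen's inequality and the choice of $\ell$. This completes the proof of \eqref{Tj}.

\smallskip\noindent\emph{Conclusion.}
Since $[\se]\le C\kappa^{-1}(\bar h+\kappa)$, we can choose $C_*$ and $C_{*,r}$ so that the last term in \eqref{main} absorbs $T_1+T_2+T_3+C\int G[\se]$. Neither constant depends on $\Lambda$ or $\ell$, and $C_*$ does not depend on $r$. Near $t=0$ we have $G\le1$. So for almost every $t$, and then for every $t$ by continuity,
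\begin{equation}\label{last}
\kappa\,\E\int G(t,x)\,\dif x\le C+\Lambda\,\E\int_0^T\!\!\int G\,(D_\ell)_-.
\end{equation}

Expanding the definition gives
\[
D_\ell=[\varrho][q]-[A][\eta]+[\varrho]B(k)-k[A]-k\bar Q+A(k)\bar h.
\]
Averaging \eqref{twopoint} over $I_a\times I_a$ shows that $[\varrho][q]-[A][\eta]\ge0$. Hence $(D_\ell)_-\le C[\se]$, and the right side converges in $L^1$ as $\ell\to0$. By Lebesgue's differentiation theorem and \eqref{Cheb}, $(D_\ell)_-\to0$ almost everywhere. Since $G$ is bounded uniformly in $\ell$, the last term of \eqref{last} tends to zero. Thus
\[
\E\int_\T\exp\Big(\Lambda\Big(\psi-F-C_*\int_0^t\omega_r\,\dif s\Big)\Big)\dif x\le C_r\qquad\text{for all }\Lambda\ge1.
\]
Letting $\Lambda\to\infty$ gives $\psi-F\le C_*\int_0^T\omega_r$ almost surely. Now let $r\to0$ and use \eqref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Define $F_*$ and $F_\nu$ from $\rho$ and $\rho^\nu$ in the same way as $F$ was defined from $\varrho$. They have the same initial value as $F$, and $F_\nu\to F_*$ uniformly. Let a superscript $\delta$ denote mollification at scale $\delta$ in space and forward in time. By the convexity of $A$, both $F^\delta$ and $F_*^\delta$ are smooth subsolutions of \eqref{HJ}.

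The function $F^\delta-\nu t\|\partial_x^2F^\delta\|_\infty$ is a subsolution of the viscous equation solved by $F_\nu$. The classical maximum principle gives
\[
F^\delta\le F_\nu+\nu T\|\partial_x^2F^\delta\|_\infty+\|F^\delta(0)-F(0)\|_\infty.
\]
Letting $\nu\to0$ and then $\delta\to0$ yields $F\le F_*$.

For the converse take
\[
\psi=(1-\delta)F_*^\delta-\delta tA(1)-\delta t-c_\delta,
\]
where $c_\delta\to0$ is chosen so that $\psi(0,\cdot)<F(0,\cdot)$. Then $1+\partial_x\psi=(1-\delta)\rho^\delta+\delta>0$. By convexity, Proposition \ref{Pcomp} applies with $c_0=\delta$. Letting $\delta\to0$ yields $F\ge F_*$.

So every limit point equals $\rho$, which proves the first assertion. For $\theta<1$, Lemmas \ref{Ldiss} and \ref{Lblock} and the first assertion give
\[
\limsup_{N\to\infty}\E\int_0^T\|\phi_N*\mu^N_t-\rho_t\|_1\,\dif t\le C\ell^{\alpha/2}+\int_0^T\|\Pi_\ell\rho_t-\rho_t\|_1\,\dif t.
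\]
The right side tends to zero with $\ell$.
\end{proof}

\section{Proof of Theorem \ref{T2} and Proposition \ref{T3}}\label{S4}

The total variation statement combines Theorem \ref{T1} with local equilibrium. For the pathwise statement, we average the velocity of one particle in time and then use \eqref{OSL}. Throughout, $f_t$ is the density of the particle system under (H).

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Let $f^{(j)}_t$ be the $j$-particle marginal. By convexity and symmetry, its entropy production per particle is at most $\cI(f_t)$. So \eqref{LSI} for $j$ particles and Pinsker's inequality give
\[
\big\|f^{(j)}_t-\overline{f^{(j)}_t}\big\|_1\le C\sqrt{j\ell^\alpha\cI(f_t)}
\]
for the standard partition of mesh $\ell$. By exchangeability and Theorem \ref{T1}, $\overline{f^{(j)}_t}\to(\Pi_\ell\rho_t)^{\otimes j}$. Integrate in $t$, use \eqref{diss}, and let $N\to\infty$ and then $\ell\to0$.

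\smallskip\noindent
(2) By \eqref{OSL}, each $\rho_t$ has bounded variation, and we take its right-continuous version. Put $g_t=\bar b(\rho_t)$ and
\[
Z^i_t=\int_0^t\big(v_i-g_r(X^{N,i}_r)\big)\,\dif r,
\]
where $v_i$ is evaluated at the configuration at time $r$. These processes are uniformly Lipschitz. We first show that
\begin{equation}\label{Z}
\sup_{t\le T}|Z^1_t|\to0\quad\text{in probability.}
\end{equation}
By exchangeability,
\[
\E(Z^1_t)^2=2\int_0^t\E\,\frac1N\sum_iZ^i_r\big(v_i-g_r(X^{N,i}_r)\big)\,\dif r.
\]
Fix $\delta>0$. On each interval $[n\delta,(n+1)\delta]$, replace $Z^i_r$ by the value $c_i$ of $Z^i_{n\delta}$ rounded to $\delta\mathbb Z$. The total error is $O(\delta)$.

The vector $\mathbf c=(c_i)$ takes at most $(C/\delta)^N$ values. Given $\mathbf c$, the system solves \eqref{MIP} after time $n\delta$, with a density $f^{\mathbf c}_r\le\|\rho_0\|_\infty^N/\mathbb P(\mathbf c)$. By \eqref{diss},
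\[
\sum_{\mathbf c}\mathbb P(\mathbf c)\int_{n\delta}^\infty\cI(f^{\mathbf c}_r)\,\dif r\le\log\|\rho_0\|_\infty+\log(C/\delta).
\]
Apply \eqref{repl} to each $f^{\mathbf c}_r$, and use Theorem \ref{T1} to replace $\Pi_\ell\mu^N_r$ by $\Pi_\ell\rho_r$. We get
\[
\E(Z^1_t)^2\le C\delta+C_\delta\ell^{\alpha/2}+C\int_0^T\!\!\int|\Pi_\ell\rho_r-\rho_r|\,f^{(1)}_r\,\dif x\,\dif r+o(1).
\]
By superadditivity of entropy, $\int f^{(1)}_r\log f^{(1)}_r\le\log\|\rho_0\|_\infty$. So the $f_r^{(1)}$ are uniformly integrable, and the double integral tends to zero with $\ell$, uniformly in $N$. Let $N\to\infty$, $\ell\to0$ and $\delta\to0$ in this order. Together with the Lipschitz bound, this proves \eqref{Z}.

Since $\bar b$ is nondecreasing and Lipschitz, \eqref{OSL} gives
\begin{equation}\label{OSL2}
(g_t(x)-g_t(y))(x-y)\le C|x-y|^2,\qquad x,y\in\R.
\end{equation}
Let $\mathbf g_t(x)$ be the closed interval between the one-sided limits of $g_t$ at $x$. Then \eqref{OSL2} holds for all selections from $\mathbf g_t(x)$ and $\mathbf g_t(y)$. This set-valued map is bounded, convex valued, upper semicontinuous in $x$ and measurable in $t$. By Filippov's existence theorem \cite{Fil}, for each path of $L^1$ there is a solution of
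\[
\frac{\dif}{\dif t}(X_t-L^1_t)\in\mathbf g_t(X_t),\qquad X_0=X^1_0.
\]
It is unique by \eqref{OSL2}, and hence is an adapted function of $(X^1_0,L^1)$.

Put $R=X^{N,1}-X-Z^1$ and $z=\sup_{t\le T}|Z^1_t|$. Then $R_0=0$ and $\dot R_t\in g_t(X^{N,1}_t)-\mathbf g_t(X_t)$. When $|R_t|>z$, the numbers $R_t$ and $X^{N,1}_t-X_t$ have the same sign, and \eqref{OSL2} gives $\frac{\dif}{\dif t}|R_t|\le2C|R_t|$. Therefore
\[
\sup_{t\le T}|X^{N,1}_t-X_t|\le(1+e^{2CT})\,z.
\]
The variable $z$ is bounded, so \eqref{Z} gives convergence in every $L^m(\Omega)$.

By Theorem \ref{T1}, $X_t$ then has density $\rho_t$ on $\T$. Since $\rho_t$ has at most countably many jumps, $\mathbf g_t(X_t)=\{g_t(X_t)\}$ almost surely for each $t$. So $X$ is a strong solution of the dDSDE. Any other solution with marginal densities $\rho_t$ solves the same differential inclusion, which proves pathwise uniqueness.
\end{proof}

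\begin{proof}[Proof of Proposition \ref{T3}]
Lemmas \ref{Ldiss} and \ref{Lblock} do not use (C). Let $\mathcal H(t)=N^{-1}H(f_t|\rho_t^{\otimes N})$, so that $\mathcal H(0)=0$. For a Markov process with generator $\mathcal L_N$, Yau's inequality \cite{Yau} states that
\[
\frac{\dif}{\dif t}H(f_t|g_t)\le\int f_t\,\frac{\mathcal L_N^*g_t-\partial_tg_t}{g_t}.
\]
In integrated form it is justified here by the approximation used in Lemma \ref{Ldiss}. By Lemma \ref{Ldrift}(1) and \eqref{FPE}, it reads
\[
\mathcal H(t)\le\int_0^t\E\big\langle\mu^N_s,(A'(\rho_s)-w[\mu^N_s])\cdot\nabla\log\rho_s\big\rangle\,\dif s.
\]
Put $u_s=\Pi_\ell\mu^N_s$. The function $(A(\rho)-\rho A'(\rho))\cdot\nabla\log\rho$ is a divergence, so its integral vanishes. By \eqref{repl2} and \eqref{diss},
\[
\mathcal H(t)\le C\int_0^t\E\int\big|A(u_s)-A(\rho_s)-A'(\rho_s)(u_s-\rho_s)\big|\,\dif x\,\dif s+C\ell^{\alpha/2}+o(1).
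\]
The integrand is at most $Ch(u_s|\rho_s)$, because $A$ is smooth and Lipschitz and $\rho$ is bounded above and away from zero. The counting argument for \eqref{Stirling}, with the multinomial law in place of the Poisson law, gives
\[
\E\int h(u_s|\rho_s)\le\mathcal H(s)+C\ell+o(1).
\]
Gronwall's inequality yields $\limsup_N\sup_{t\le T}\mathcal H(t)\le C\ell^{\alpha/2}$. Letting $\ell\to0$ completes the proof.
\end{proof}

\end{document}
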